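\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\GD}{\Gamma^{\rm D}}
\newcommand{\Gw}{\Gamma^{\rm w}}
\newcommand{\n}{\mathbf n}
\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\title[Justification of the F. John model]{Justification of the F. John model and of Cummins' equations from the nonlinear Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

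\begin{document}

\begin{abstract}
We prove that F. John's linear model for a freely floating body, from which Cummins' equations are derived, is the small amplitude limit of the free surface Euler equations coupled with Newton's laws. The result holds in dimensions two and three, with all degrees of freedom, for Lipschitz hulls and without smallness of the contact angles. It applies to every dissipative solution of the nonlinear problem. This class contains the classical solutions, allows for breaking and splashing, and is shown to contain a global solution for all data of finite energy. Over a flat bottom, and for data of size $\ve$ that excite no trapped or steady mode, the approximation is valid up to times $\exp(o(1/\ve))$ in dimension three and $o(\ve^{-2})$ in dimension two, and the body returns to rest at leading order. For smooth boundaries and regular linear solutions, we bound the relative error by $\sqrt\ve$ and compute the term of order $\ve^2$ in the motion of the body, in the sense of distributions in time. This justifies the second order wave forces of naval hydrodynamics for all contact angles in $(0,\pi)$.
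\end{abstract}
\maketitle

\section{Introduction}

\subsection{The floating body problem}
Most computations of the motion of ships and offshore structures rest on a linear model due to F. John \cite{John}. It is obtained from the free surface Euler equations and Newton's laws by freezing the fluid domain at its rest position and discarding all quadratic terms. Eliminating the fluid unknowns leads to the equations of Cummins \cite{Cummins} for the displacement $X_1$ of the body,
\begin{equation}\label{cummins}
(\M+\M_{\rm a})\ddot X_1+\int_0^t\mathcal K(t-\tau)\dot X_1(\tau)\,{\rm d}\tau+\CC X_1=\mathcal F^{\rm exc},
\end{equation}
in which the water acts through an added mass, a memory kernel, a hydrostatic stiffness and an exciting force. When quadratic effects such as drift forces matter, engineers carry the expansion one step further \cite{Lighthill,Molin,Pinkster}.

Lannes and Paulsen \cite{LP} recently proved, in dimension two, that John's model is well-posed in its energy space and that \eqref{cummins} follows from it. The preceding step, from the nonlinear equations to John's model, has to our knowledge remained formal since 1949. The usual way to justify an asymptotic model is to construct smooth solutions of the full equations with uniform bounds. Here the contact line stands in the way. Even the linear solutions have limited regularity \cite{LP}, and near a flared hull their velocity is in general not Lipschitz. In the nonlinear flow, nothing prevents thin jets from running up the hull.

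\emph{The first goal of this paper is to justify the linear model with no regularity assumption on the nonlinear flow.} We then ask \emph{how long the approximation lasts}, and \emph{whether the second order theory is also correct}.

\subsection{Related results}
For the linear problem, Beale \cite{Beale} wrote the three-dimensional equations as a unitary group and obtained eigenfunction expansions; see also Hazard and Loret \cite{HL}. The functional setting in corner domains was developed in \cite{LM,LP}. Maity, Ocqueteau and Tucsnak \cite{MOT} have proved local energy decay, with rates, around a fixed obstacle in dimension two. Decay can fail, because some freely floating structures trap waves \cite{McIver}.

For the nonlinear inviscid problem with a contact line, the results we know of concern fixed walls and angles at most $\pi/2$. Alazard, Burq and Zuily \cite{ABZ} treat flat vertical walls by reflection. De Poyferr\'e \cite{dP} proves a priori estimates for small angles, and Ming and Wang \cite{MW} prove local well-posedness for acute angles with surface tension. Nonlinear motions of floating bodies have been studied for vertically averaged models \cite{Lannes,IL}, including the return to equilibrium \cite{Bocchi,BL}.

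We borrow several ideas. Controlling the defect in the momentum equation by the defect of energy comes from \cite{FGSW}, and measure-valued solutions for a rigid body in a perfect fluid without free surface were constructed in \cite{CKNRT}. Our error functional is a relative energy, close to those used for interfaces in \cite{FH,IPTT}. Linearization by weak compactness and convergence of the energy is familiar in elasticity \cite{DNP}. The linear scattering result of Section \ref{sec:scat}, which we need for Lipschitz hulls, is in the line of \cite{Beale,HL} and is proved by the method of Enss \cite{Enss}. Computing second order forces from an auxiliary linear solution is the device of Lighthill \cite{Lighthill} and Molin \cite{Molin}.

\subsection{The nonlinear floating body problem and its linearization}
Let $d\in\{2,3\}$ and write $y=(x,z)\in\R^{d-1}\times\R$. Gravity and the density of water are equal to one. The open set $D$ is the space available to the water, the air and the body. At rest the body occupies $S$. We set $F=D\setminus S$ and
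\[
\Omega=F\cap\{z<0\},\quad \GD=F\cap\{z=0\},\quad \Gw=\partial S\cap\{z<0\},\quad \Gamma^{\rm b}=\partial D\cap\{z<0\}.
\]
The air fills $\Omega^{\rm a}=F\cap\{z>0\}$, the waterline is $\gamma=\partial F\cap\{z=0\}$, and $\Sigma=S\cap\{z=0\}$. The normal $\n$ points out of the water.

\begin{assumption}\label{geo}
{\rm(1)} $D$ is a Lipschitz domain, which is either bounded or equal to $\{z>-h\}$, $h>0$, outside a bounded set.\\
{\rm(2)} $S\subset D$ is the closure of a bounded Lipschitz domain.\\
{\rm(3)} $\Omega$ and $\Omega^{\rm a}$ are connected Lipschitz domains, $\GD\neq\emptyset$, and $\gamma$ has measure zero in $\{z=0\}$.
\end{assumption}

Let $\rr$ be the space of rigid vector fields, that is, of affine fields with skew-symmetric gradient. For $W\in\rr$, the vertical component $W_z$ belongs to the space ${\rm Aff}$ of affine functions of $x$. The mass of the body is a measure $\mathfrak m$ on $S$, and we assume that $\M(V,W)=\int V\cdot W\,{\rm d}\mathfrak m$ is a scalar product on $\rr$. We denote by $(x_G,z_G)$ the center of mass and by $(x_B,z_B)$ the centroid of $S\cap\{z<0\}$. We impose Archimedes' law and the usual metacentric condition.

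\begin{assumption}\label{stab}
One has $\mathfrak m(S)=|S\cap\{z<0\}|$ and $x_G=x_B$, and the following form is positive definite on ${\rm Aff}$:
\[
\CC(a,b)=\int_\Sigma ab\,{\rm d}x+\mathfrak m(S)(z_B-z_G)\,\nabla a\cdot\nabla b .
\]
\end{assumption}

Both assumptions are in force throughout. At time $t$ the body occupies $q(t)S$, where $q(t)$ is a rigid displacement. The water fills a part of $F_q=D\setminus qS$, in which
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p_{\rm tot}=-\mathbf e_z,\qquad \dv u=0.
\end{equation}
The free boundary moves with the fluid, and $p_{\rm tot}=0$ on it. The solid boundaries are impermeable. The body obeys Newton's laws under its weight and the pressure $p_{\rm tot}$.

John's model governs a surface elevation $\zeta$, a velocity $v$, a dynamic pressure $p$ and a displacement $X_1\in\rr$. With $V_1=\dot X_1$ and $a=(X_1)_z$, it reads
\begin{equation}\label{john}
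\begin{cases}
\partial_tv+\nabla p=0,\quad \dv v=0&\text{in }\Omega,\\
\partial_t\zeta=v_z,\quad p=\zeta&\text{on }\GD,\\
v\cdot\n=V_1\cdot\n\ \text{ on }\Gw,\qquad v\cdot\n=0&\text{on }\Gamma^{\rm b},\\
\M(\dot V_1,Z)+\CC(a,Z_z)=\int_{\Gw}p\,Z\cdot\n&\text{for all }Z\in\rr .
\end{cases}
\end{equation}
Vorticity is allowed in \eqref{john}, and is constant in time. When $v=\nabla\phi$ and $p=-\partial_t\phi$, this is the system of \cite{John,LP}. In the configurations also covered by \cite{LP}, $X_1$ is then the solution of \eqref{cummins} constructed there.

\subsection{Description of the results and organization of the paper}
In Section \ref{sec:weak} we rewrite the nonlinear problem by means of d'Alembert's principle and define its dissipative solutions. They exist globally for all data of finite energy (Proposition \ref{exist}). We do not claim that they are unique; the theorems below hold for all of them. Section \ref{sec:lin} contains the first result, stated precisely in Theorem \ref{main1}.

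\begin{thm}
Let $U$ be a solution of finite energy of John's model. Every dissipative solution that starts at distance $o(\ve)$ from $\ve U$ in energy remains at distance $o(\ve)$ on bounded time intervals. The displacement of the body is $\ve X_1+o(\ve)$.
\end{thm}

The point is that, in weak form, all nonlinear terms are bounded by the energy times the Lipschitz norm of the test field. Moreover, smooth fields that are rigid near the body suffice to identify the limit, whatever its singularities at the waterline.

In Section \ref{sec:long} we take as test field an outgoing wave, whose Lipschitz norm decays by dispersion. This gives Theorem \ref{main2}.

\begin{thm}
If the bottom is flat and $U$ has no component on trapped or steady modes, the energy approximation holds up to times $\exp(o(1/\ve))$ for $d=3$ and $o(\ve^{-2})$ for $d=2$. On these intervals the velocity, heave, roll and pitch of the body decay, up to an error $o(\ve)$.
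\end{thm}

In Section \ref{sec:second} the boundaries are smooth, with arbitrary contact angles in $(0,\pi)$. The following is a short version of Theorem \ref{main3}.

\begin{thm}
If $U$ is regular and the initial distance is $O(\ve^{3/2})$, it remains so on bounded time intervals. The smooth time averages of the velocity of the body are then given, up to $o(\ve^2)$, by an explicit formula involving only the initial data and solutions of the linear model.
\end{thm}

The error $O(\ve^{3/2})$ is larger than the term to be computed. However, it is paired with the residual of an auxiliary linear solution, and this residual is $O(\ve^{1/2+\alpha})$ when the linear velocity is $\alpha$-H\"older continuous. Some $\alpha>0$ is available as soon as the angles are smaller than $\pi$.

The construction of dissipative solutions and an extension lemma are given in the appendices.

\subsection{Notations}
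\begin{itemize}
\item[-] The parameter $\ve$ tends to zero along a sequence, and $\lesssim$ hides constants independent of $\ve$. Integrals with no domain are over the whole space.
\item[-] We write $w=(w_x,w_z)$ and $[w,\xi]=w\cdot\nabla\xi-\xi\cdot\nabla w$. The push-forward of a field $w$ by a diffeomorphism $\Theta$ is $\Theta_*w=(w\cdot\nabla\Theta)\circ\Theta^{-1}$.
\item[-] $Q$ is the open set of rigid displacements $q$ with $qS\subset D$, and $O_q$ is the rotation part of $q$. The velocity of a path $q(t)$ is the element $V\in\rr$ such that $\dot q=O_qV$; the Eulerian velocity of the body is $q_*V$. We denote by $\partial_qf[Z]$ the derivative of $f(q\exp(sZ))$ at $s=0$.
\item[-] For $q$ near the identity we set $X=\log q\in\rr$, so that $\dot X=V+O(|X||V|)$.
\item[-] The function $a_q(x)=q(x,0)_z$ belongs to ${\rm Aff}$ and records heave, roll and pitch. We call $q$ upright if $O_q\mathbf e_z\cdot\mathbf e_z>0$. In that case $q(y)_z=a_q(x)+z\sqrt{1-|\nabla a_q|^2}$.
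\item[-] We abbreviate $\M(V)=\M(V,V)$ and $\CC(a)=\CC(a,a)$.
\end{itemize}

\section{Weak reformulation of the nonlinear problem}\label{sec:weak}
We first write the energy as a sum of terms that are nonnegative near equilibrium. We then define dissipative solutions and derive their basic bounds.

\subsection{The energy}
The water is described by a density $\rho$ with $0\le\rho\le1_{F_q}$. For a classical solution, $\rho$ is the indicator function of the water region. We set
\[
\Omega_q=F_q\cap\{z<0\},\qquad \sigma=\rho-1_{\Omega_q}.
\]
Then $|\sigma|\le1$ and $z\sigma\ge0$. The total energy, relative to the rest state, is
\begin{equation}\label{energy}
E=\frac12\int\rho|u|^2+\int z\sigma+\frac12\M(V)+\Pi(q),
\end{equation}
where $\Pi(q)=\int q(y)_z\,{\rm d}\mathfrak m-\int_{qS\cap\{z<0\}}z$, up to a constant chosen so that $\Pi({\rm id})=0$. The function $\Pi$ is $C^1$ and bounded below on $Q$, and
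\begin{equation}\label{dPi}
\partial_q\Pi[W]=\int_S(O_qW)_z\,\big({\rm d}\mathfrak m-1_{\{q(y)_z<0\}}{\rm d}y\big).
\end{equation}

\begin{lemma}\label{hydro}
Let $f\in C^1(\R^d)$, $W\in\rr$ and $q=\exp X$. As $X\to0$,
\begin{align}
\int_{qS\cap\{z<0\}}f&=\int_{S\cap\{z<0\}}f-\int_{\Gw}f\,X\cdot\n+o(|X|),\label{vol}\\
\partial_q\Pi[W]&=\CC(a_q,W_z)+o(|X|).\label{force}
\end{align}
For upright $q$, one has $\Pi(q)=\frac12\CC(a_q)+o(|a_q|^2)$ as $a_q\to0$.
\end{lemma}

\begin{proof}
We have $a_q=X_z+O(|X|^2)$, and for almost every $x$ the function $1_S(x,\cdot)$ is constant near $z=0$. By dominated convergence, for every continuous $g$,
\[
\int_Sg\,\big(1_{\{q(y)_z<0\}}-1_{\{z<0\}}\big)=-\int_\Sigma gX_z+o(|X|).
\]
The first order term in \eqref{vol} is therefore $\int_{S\cap\{z<0\}}X\cdot\nabla f-\int_\Sigma fX_z$, and we apply the divergence theorem.

The measure $\mathfrak m-1_{S\cap\{z<0\}}{\rm d}y$ annihilates ${\rm Aff}$ and gives to $z$ the value $\mathfrak m(S)(z_G-z_B)$. We have $(O_qW)_z=W_z+W_x\cdot\nabla X_z+O(|X|^2)$ and $\partial_zW_x=-\nabla W_z$, so that \eqref{dPi} yields \eqref{force}. Finally, $\Pi(q)$ depends only on $a_q$ for upright $q$, and each small $a$ equals $a_{\exp X}$ for some $|X|\lesssim|a|$. The last assertion follows by integrating \eqref{force}.
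\end{proof}

\subsection{Dissipative solutions}
A \emph{virtual velocity} is a pair of smooth, compactly supported maps $w:[0,\infty)\times Q\times\R^d\to\R^d$ and $W:[0,\infty)\times Q\to\rr$ such that, for all $(t,q)$,
\begin{equation}\label{virt}
\dv\big(w1_{F_q}+(q_*W)1_{qS}\big)=0\quad\text{in }\R^d.
\end{equation}
Thus $w$ is divergence free in $F_q$ and satisfies the impermeability conditions. We always evaluate $(w,W)$ at $q=q(t)$, and a dot denotes the total time derivative. We set
\[
N(t)=\|\nabla w\|_{L^\infty}+\|\partial_qw\|_{L^2}+|W|+|\partial_qW|.
\]
Multiply \eqref{euler} by $w$ and Newton's laws by $q_*W$. In the sum the pressure cancels. Testing \eqref{virt} with $\min(z,0)$ shows that gravity contributes $-\int\sigma w_z-\partial_q\Pi[W]$. A classical solution therefore satisfies, with $\mathcal R=0$,
\begin{equation}\label{mom}
\begin{split}
\frac{\rm d}{{\rm d}t}\Big(\int\rho u\cdot w+\M(V,W)\Big)={}&\int\rho u\cdot(\dot w+u\cdot\nabla w)-\int\sigma w_z\\
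&+\M(V,\dot W+[W,V])-\partial_q\Pi[W]+\mathcal R .
\end{split}
\end{equation}

\begin{Def}\label{defsol}
Let $K\ge0$, and let $(\rho^\ini,u^\ini,q^\ini,V^\ini)$ have finite energy $E^\ini$, with $q^\ini\in Q$ and $0\le\rho^\ini\le1_{F_{q^\ini}}$. We say that $(\rho,u,q)$ is a \emph{dissipative solution} if the following holds.\\
{\bf i.} The path $q:[0,\infty)\to\overline Q$ is locally Lipschitz, $\rho$ is weak-$*$ continuous in time, and both take their initial values. Moreover $0\le\rho\le1_{F_q}$ and $\partial_t\rho+\dv(\rho u)=0$ in $(0,\infty)\times\R^d$.\\
{\bf ii.} The energy defect $\mathcal D(t)=E^\ini-E(t)$ is nonnegative almost everywhere.\\
{\bf iii.} For each virtual velocity, $\int\rho u\cdot w+\M(V,W)$ agrees almost everywhere with a locally Lipschitz function whose value at $t=0$ is given by the data, and \eqref{mom} holds with $|\mathcal R|\le KN\mathcal D$.
\end{Def}

\begin{prop}\label{exist}
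There is a constant $K$, depending only on $\M$, such that all data as in Definition \ref{defsol} give rise to a global dissipative solution.
\end{prop}

The proof is in Appendix \ref{appA}. From now on $K$ is any fixed constant at least as large as this one.

\begin{remark}
{\bf i.} By Proposition \ref{exist}, a classical solution of finite energy on a compact time interval can be continued as a dissipative solution. Our results thus apply to classical solutions for as long as they exist.\\
{\bf ii.} Using a cut-off in $(t,q)$, it suffices to define $(w,W)$ and check \eqref{virt} near the relevant part of the trajectory $(t,q(t))$.
\end{remark}

The continuity equation can be restated as follows: for compactly supported $f(t,y)$ of class $C^1$,
\begin{equation}\label{mass}
\frac{\rm d}{{\rm d}t}\Big(\int\sigma f-\int_{qS\cap\{z<0\}}f\Big)=\int\sigma\partial_tf-\int_{qS\cap\{z<0\}}\partial_tf+\int\rho u\cdot\nabla f.
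\end{equation}
A function $g$ on $\R_+$ with $0\le g\le1$ satisfies $(\int g)^2\le2\int zg$. Consequently,
\begin{equation}\label{bath}
\Big(\int_\R|g|\,{\rm d}z\Big)^2\le4\int_\R|z-z_0||g|\,{\rm d}z\qquad\text{if }|g|\le1,\ z_0\in\R.
\end{equation}

\begin{lemma}\label{bounds}
Suppose that $q^\ini=\exp(O(\ve))$ and $E^\ini\lesssim\ve^2$. For small $\ve$, every dissipative solution remains upright and satisfies, uniformly for almost all $t\ge0$,
\begin{equation}\label{apriori}
\int\rho|u|^2+\int z\sigma+\int\Big(\int|\sigma|\,{\rm d}z\Big)^2{\rm d}x+|V|^2+|a_q|^2+\mathcal D\lesssim\ve^2.
\end{equation}
On bounded time intervals, $X=\log q=O(\ve)$ and $\rho\to1_\Omega$ in $L^1_{\rm loc}(\R^d)$, uniformly in time.
\end{lemma}

\begin{proof}
The first three terms of \eqref{energy} are nonnegative, so $\Pi(q(t))\le E^\ini$ for all $t$. By Lemma \ref{hydro}, Assumption \ref{stab} and continuity, $q(t)$ remains upright and $|a_q|^2\lesssim\Pi(q)\lesssim\ve^2$. The rest follows from \eqref{energy} and \eqref{bath}.
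\end{proof}

\section{Justification of F. John's model in the energy space}\label{sec:lin}
We write \eqref{john} as a unitary group and exhibit a convenient core for its generator. We then pass to the limit in \eqref{mom} and \eqref{mass}.

\subsection{Abstract formulation of the linear model}
We endow $\mathbb Y=L^2(\R^{d-1})\times{\rm Aff}\times L^2(\R^d)^d\times\rr$ with the Hilbert norm
\[
\|(\eta,b,w,W)\|^2=\int\eta^2+\CC(b)+\int|w|^2+\M(W).
\]
Let $\mathbb K$ be the closed space of pairs $(w,W)\in L^2(\Omega)^d\times\rr$ for which the left-hand side of
\begin{equation}\label{green}
\int_\Omega w\cdot\nabla f-\int_{\Gw}f\,W\cdot\n=\int_{\GD}w_zf
\end{equation}
vanishes for all $f\in H^1(\Omega)$ that are zero on $\GD$. We say that $(w,W)\in D(B)$ if there is a function in $L^2(\GD)$, denoted $w_z$, such that \eqref{green} holds for all $f\in H^1(\Omega)$. The operator $B(w,W)=(w_z,W_z)$ is closed from $\mathbb K$ to $L^2(\GD)\times{\rm Aff}$. The energy space is
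\[
\mathbb X=L^2(\GD)\times{\rm Aff}\times\mathbb K .
\]
Extension by zero makes it a closed subspace of $\mathbb Y$.

Let $\mathcal T$ be the set of pairs $(w,W)$ such that $w\in C_c^\infty(D)^d$ is divergence free and equal to $W\in\rr$ near $S$. By restriction, $\mathcal T\subset D(B)$. Cutting off a stream function or a vector potential of $W$, we fix a linear map $W\mapsto W^\sharp$ with $(W^\sharp,W)\in\mathcal T$.

\begin{lemma}\label{core}
{\bf i.} Let $g\in L^2(\Omega)^d$, $\eta\in L^2(\GD)$ and $\ell\in\rr'$ satisfy
\[
\int_\Omega g\cdot w+\ell(W)=\int_{\GD}\eta w_z\qquad\text{for all }(w,W)\in\mathcal T.
\]
Then $g=\nabla P$ with $P\in H^1(\Omega)$, $P=\eta$ on $\GD$, and $\ell(W)=-\int_{\Gw}P\,W\cdot\n$.\\
{\bf ii.} The set $\mathcal T$ is dense in $\mathbb K$ and is a core for $B$.
\end{lemma}

\begin{proof}
The distribution $g1_\Omega-\eta\,\delta_{\GD}\mathbf e_z$ annihilates the divergence free test fields in $F$. By de Rham's theorem it is a gradient $\nabla P$. As $\Omega^{\rm a}$ is connected, we may take $P=0$ there. Then $\nabla P=g$ in $\Omega$, and the jump across $\GD$ gives $P=\eta$. The Poincar\'e inequality $\|P\|_{L^2(\Omega)}\lesssim\|\nabla P\|_{L^2(\Omega)}+\|P\|_{L^2(\GD)}$, valid because the depth is finite, shows that $P\in H^1(\Omega)$. The value of $\ell$ follows from \eqref{green}.

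Let $(g,Z)\in D(B)$ be orthogonal to $\mathcal T$ for the graph norm. By the first point, $g=\nabla P$ with $P=-g_z$ on $\GD$, and $\M(Z)+\CC(Z_z)=-\int_{\Gw}PZ\cdot\n$. Taking $f=P$ in \eqref{green} gives
\[
\int_\Omega|g|^2+\M(Z)+\CC(Z_z)+\int_{\GD}g_z^2=0.
\]
If $(g,Z)\in\mathbb K$ is orthogonal to $\mathcal T$, the same argument applies with $P=0$ on $\GD$ and gives $\int|g|^2+\M(Z)=0$.
\end{proof}

It follows that
\[
\A=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}
\]
is skew-adjoint on $\mathbb X$. By the lemma, each $(\eta,b)\in D(B^*)$ has a pressure $P\in H^1(\Omega)$ with trace $\eta$, and
\begin{equation}\label{Bstar}
B^*(\eta,b)=(\nabla P,Z),\qquad \M(Z,W)=\CC(b,W_z)-\int_{\Gw}P\,W\cdot\n\quad(W\in\rr).
\end{equation}
Hence \eqref{john} is the equation $\partial_tU=\A U$ for $U=(\zeta,a,v,V_1)$. Given $U^\ini\in\mathbb X$ and $X_1^\ini\in\rr$ with $(X_1^\ini)_z=a^\ini$, we set
\begin{equation}\label{linsol}
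U(t)=e^{t\A}U^\ini,\qquad X_1(t)=X_1^\ini+\int_0^tV_1 .
\end{equation}

\subsection{Convergence to the linear model}
We compare a dissipative solution with $\ve U$. With $\zeta$ and $v$ extended by zero, let $\bar\rho=1_{F_q}1_{\{z<\ve\zeta\}}$ and
\begin{equation}\label{H}
H=\frac12\int\rho|u-\ve v|^2+\int|\rho-\bar\rho||z-\ve\zeta|+\frac12\M(V-\ve V_1)+\frac12\CC(a_q-\ve a)+\mathcal D.
\end{equation}
If the free surface is a graph, then away from the walls the second term is half the squared $L^2$ distance between its elevation and $\ve\zeta$. We denote by $H^\ini$ the value of $H$ computed from the data, with $\mathcal D=0$.

\begin{thm}\label{main1}
Let $U$ and $X_1$ be given by \eqref{linsol}. Consider dissipative solutions such that
\begin{equation}\label{prep}
q^\ini=\exp(\ve X_1^\ini+o(\ve)),\qquad H^\ini=o(\ve^2).
\end{equation}
Then, for every $T>0$,
\[
\esup_{[0,T]}H=o(\ve^2),\qquad \sup_{[0,T]}|\log q-\ve X_1|=o(\ve).
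\]
\end{thm}

\begin{remark}\label{decaytest}
Every $U^\ini\in\mathbb X$ can occur: take $q^\ini=\exp(\ve X_1^\ini)$, $\rho^\ini=\bar\rho$, $u^\ini=\ve v^\ini$ and $V^\ini=\ve V_1^\ini$, which gives $H^\ini=O(\ve^4)$. The case $U^\ini=(0,a^\ini,0,0)$ is the classical decay test, in which a displaced body is released in still water.
\end{remark}

\begin{proof}
{\bf Step 1.} \emph{Reduction to a linear quantity.} Let
\[
U^\ve=(\zeta^\ve,a^\ve,v^\ve,V^\ve)=\frac1\ve\Big(\int\sigma\,{\rm d}z,\ a_q,\ \rho u,\ V\Big)\in\mathbb Y,\qquad \bar\sigma=\bar\rho-1_{\Omega_q}.
\]
Where $|z|>2\ve|\zeta|$ we have $\sigma=\rho-\bar\rho$ and $|z|\le2|z-\ve\zeta|$. Hence \eqref{prep} implies $E^\ini\lesssim\ve^2$, Lemma \ref{bounds} applies, and $U^\ve$ is bounded in $L^\infty(\R_+;\mathbb Y)$. Since $|\rho-\bar\rho||z-\ve\zeta|=(\sigma-\bar\sigma)(z-\ve\zeta)$, expanding \eqref{H} gives
\begin{equation}\label{Hid}
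\begin{split}
H={}&E^\ini-\ve^2\langle U^\ve,U\rangle+\frac{\ve^2}2\Big(\int\rho|v|^2+\M(V_1)+\CC(a)\Big)\\
&+\int\bar\sigma(\ve\zeta-z)+\frac12\CC(a_q)-\Pi(q).
\end{split}
\end{equation}
For each $x$ we have $|\int\bar\sigma\,{\rm d}z|\le\ve|\zeta|$ and $0\le\int\bar\sigma(\ve\zeta-z)\,{\rm d}z\le\frac12\ve^2\zeta^2$. At $t=0$, both upper bounds are attained when $\ve$ is small, depending on $x$. By dominated convergence, \eqref{bath} and \eqref{prep}, we get $U^\ve(0)\to U^\ini$ in $\mathbb Y$. Then \eqref{Hid} gives $E^\ini=\frac12\ve^2\|U^\ini\|^2+o(\ve^2)$. As $\rho\le1$ and $\|U(t)\|=\|U^\ini\|$, we conclude that, uniformly for almost all $t\ge0$,
\begin{equation}\label{reduc}
\ve^{-2}H(t)\le\|U^\ini\|^2-\langle U^\ve(t),U(t)\rangle+o(1).
\end{equation}

\noindent{\bf Step 2.} \emph{The rescaled equations.} Let $X^\ve=\ve^{-1}\log q$, which is equi-Lipschitz on $[0,T]$. For $f\in C_c^\infty(\R^d)$, \eqref{apriori} gives
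\begin{equation}\label{trace}
\int\sigma f=\ve\int\zeta^\ve f(\cdot,0)+O(\ve^2\|\partial_zf\|_{L^\infty}).
\end{equation}
From \eqref{mass} and \eqref{vol} we deduce
\begin{equation}\label{resc1}
\Big[\int\zeta^\ve f(\cdot,0)+\int_{\Gw}fX^\ve\cdot\n\Big]_0^t=\int_0^t\!\!\int v^\ve\cdot\nabla f+o(1).
\end{equation}
If $(w,W)\in\mathcal T$, then $(w,q_*^{-1}W)$ satisfies \eqref{virt} for $q$ near the identity, with $N\lesssim1$. In \eqref{mom}, the remainder and the terms quadratic in $(u,V)$ are $O(\ve^2)$. With \eqref{force} and \eqref{trace} we obtain
\begin{equation}\label{resc2}
\Big[\int v^\ve\cdot w+\M(V^\ve,W)\Big]_0^t=-\int_0^t\Big(\int\zeta^\ve w_z(\cdot,0)+\CC(a^\ve,W_z)\Big)+o(1).
\end{equation}
In both identities the error is uniform for almost all $t\in[0,T]$.

\smallskip\noindent{\bf Step 3.} \emph{Identification of the limit.} Along a subsequence, $U^\ve$ converges weak-$*$ to some $U'=(\zeta',a',v',V')$ and $X^\ve$ converges uniformly to some $X'$, with $\dot X'=V'$ and $a'=X'_z$. For every ball $\mathcal B$,
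\begin{equation}\label{outside}
\int_{\mathcal B\setminus\Omega}|v^\ve|\lesssim\Big(\int_{\mathcal B\setminus\Omega}\rho\Big)^{1/2}\to0,
\end{equation}
so $v'=0$ outside $\Omega$. If $(x_0,0)\notin\overline F$, then $\sigma$ vanishes on a fixed neighborhood of this point for small $\ve$. Hence $|\sigma|\lesssim z\sigma$ for $x$ near $x_0$, and $\zeta^\ve=O(\ve)$ in $L^1$ there. As $\gamma$ is negligible, $\zeta'=0$ outside $\GD$.

We now pass to the limit. Identity \eqref{resc1} says that $\int_0^t(v',V')$ belongs to $D(B)$, with image $(\zeta',a')(t)-(\zeta^\ini,a^\ini)$. In particular $U'(t)\in\mathbb X$ almost everywhere. Since $\mathcal T$ is a core, \eqref{resc2} says that $\int_0^t(\zeta',a')$ belongs to $D(B^*)$, with image $(v^\ini,V_1^\ini)-(v',V')(t)$. Thus $\A\int_0^tU'=U'(t)-U^\ini$, and $U$ satisfies the same identity. The Lipschitz function $Z=\int_0^t(U'-U)$ solves $\dot Z=\A Z$ and $Z(0)=0$, so it vanishes by skew-symmetry. Therefore $U'=U$ and $X'=X_1$, and the whole sequence converges.

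\smallskip\noindent{\bf Step 4.} \emph{Conclusion.} Let $\Phi\in C_c^\infty(\GD)\times{\rm Aff}\times\mathcal T\subset\mathbb X$. By \eqref{resc1}--\eqref{outside}, $\langle U^\ve,\Phi\rangle$ differs by $o(1)$ from an equi-Lipschitz function of time. It therefore converges to $\langle U,\Phi\rangle$ in $L^\infty(0,T)$. Such $\Phi$ are dense in $\mathbb X$ and $U([0,T])$ is compact, so
\begin{equation}\label{pair}
\langle U^\ve,U\rangle\to\|U^\ini\|^2\quad\text{in }L^\infty(0,T).
\end{equation}
We conclude with \eqref{reduc}.
\end{proof}

\section{The case of a flat bottom: long times and return to equilibrium}\label{sec:long}
In this section $D=\{z>-h\}$. We denote by $\mathbb X_{\rm c}$ the orthogonal complement of the (complex) eigenvectors of $\A$. The eigenvectors with nonzero eigenvalue are the trapped modes. Those in the kernel are the steady states, such as a uniform drift of the body. We first show that linear solutions in $\mathbb X_{\rm c}$ become free waves, and then use these waves as test fields.

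\subsection{Scattering for the linear model}\label{sec:scat}
Let $\mathbb X_0\subset\mathbb Y$ and $\A_0$ be defined like $\mathbb X$ and $\A$ but without the body, the components $b$ and $W$ being zero. The space $\mathbb X_1=(\ker\A_0)^\perp$ consists of the states $(\eta,0,\nabla\phi,0)$. By the Fourier transform in $x$, they are superpositions of plane waves with potential
\[
e^{i(k\cdot x-\lambda t)}\cosh(|k|(z+h)),\qquad\lambda=\pm\lambda(k),\quad\lambda(k)=\sqrt{|k|\tanh(h|k|)}.
\]

\begin{prop}\label{scat}
For each $U^\ini\in\mathbb X_{\rm c}$ there is $\Phi\in\mathbb X_1$ such that $\|e^{t\A}U^\ini-e^{t\A_0}\Phi\|\to0$ as $t\to+\infty$.
\end{prop}

\begin{proof}
We complexify all spaces. Choose $R$ with $S\subset\{|x|<R-1\}$. Let $\|\cdot\|_R$ be the norm of $\mathbb Y$ with the integrals restricted to $|x|<R$. We set $|\Phi|_R=\|\Phi\|_R+\|\A\Phi\|_R$ on $D(\A)$, and likewise on $D(\A_0)$.

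\smallskip\noindent{\bf Step 1.} \emph{A cut-off operator.} Let $\chi(x)$ be smooth, equal to $0$ for $|x|\le R-1$ and to $1$ for $|x|\ge R$. Define
\[
J(\eta,b,w,W)=\Big(\chi\eta,\ 0,\ \chi w-\mathbf e_z\int_{-h}^z\nabla\chi\cdot w_x\,{\rm d}z',\ 0\Big),\qquad -h<z<0 .
\]
Applying \eqref{green} to $\chi f$, we see that $J$ maps $\mathbb X$ to $\mathbb X_0$ and $\mathbb X_0$ to $\mathbb X$. It replaces a trace $w_z$ by $\chi w_z-\int_{-h}^0\nabla\chi\cdot w_x$. If $P$ is the pressure of $(\eta,b)$, then \eqref{green} also shows, for either problem, that $B^*(\chi\eta,0)$ exists and is the projection of $(\nabla(\chi P),0)$ on $\mathbb K$. The commutators involve only $w$, $P$ and $\nabla P$ on the support of $\nabla\chi$, where $P$ is controlled by $\eta$ and $\nabla P$. Therefore
\begin{equation}\label{comm}
\|J\Phi-\Phi\|+\|(\A J-J\A_0)\Phi\|\lesssim|\Phi|_R\qquad(\Phi\in D(\A_0)),
\end{equation}
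and the same holds with $\A$ and $\A_0$ exchanged.

\smallskip\noindent{\bf Step 2.} \emph{Wave operators.} Label the plane waves by $\lambda$ and $k/|k|$. This identifies $\mathbb X_1$ with $L^2(\R_\lambda;L^2(\mathbb S^{d-2}))$, where $e^{t\A_0}$ is the multiplication by $e^{-i\lambda t}$. After an inverse Fourier transform in $\lambda$, it becomes the translation $\check\Phi(s)\mapsto\check\Phi(s-t)$. Let $\mathsf P_\pm$ be the multiplication by $1_{\{\pm s>0\}}$. Then $\mathsf P_-e^{t\A_0}\to0$ strongly as $t\to+\infty$.

Let $\theta\in C_c^\infty(\R\setminus\{0\})$ be real, and $\theta_0=\theta(i\A_0)$. The plane waves depend smoothly on $\lambda\ne0$. The restrictions of $\theta_0\Phi$ and $\A_0\theta_0\Phi$ to $|x|<R$ are therefore of the form $\int L(s)\check\Phi(s)\,{\rm d}s$, with $L$ rapidly decaying in Hilbert--Schmidt norm. Hence
\begin{equation}\label{prop}
|e^{t\A_0}\theta_0\mathsf P_\pm\Phi|_R\lesssim(1+|t|)^{-2}\|\Phi\|\qquad(\pm t\ge0),
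\end{equation}
and for fixed $t$ the left-hand side tends to zero when $\Phi\rightharpoonup0$.

The vectors $\Psi=\theta_0\Phi$ with $\check\Phi$ compactly supported are dense in $\mathbb X_1$ as $\theta$ varies, and $|e^{t\A_0}\Psi|_R$ decays rapidly. By \eqref{comm}, the limits
\[
\mathcal W_\pm\Psi=\lim_{t\to\pm\infty}e^{-t\A}Je^{t\A_0}\Psi=J\Psi-\int_0^{\pm\infty}e^{-t\A}(\A J-J\A_0)e^{t\A_0}\Psi\,{\rm d}t
\]
exist. They extend to isometries $\mathbb X_1\to\mathbb X$ that intertwine the two groups, so their ranges lie in $\mathbb X_{\rm c}$. By \eqref{comm}, \eqref{prop} and dominated convergence,
\begin{equation}\label{enss}
\|(\mathcal W_\pm-1)\theta_0\mathsf P_\pm\Phi_j\|\to0\quad\text{if }\Phi_j\rightharpoonup0.
\end{equation}
It remains to prove that the range of $\mathcal W_+$ is $\mathbb X_{\rm c}$.

\smallskip\noindent{\bf Step 3.} \emph{Local compactness.} Suppose that $U_j=\theta(i\A)U_j\rightharpoonup0$. We claim that $|U_j|_R\to0$. We have $\A^kU_j\rightharpoonup0$ for all $k\in\mathbb Z$. Write $U_j=(\eta_j,b_j,w_j,W_j)$. Clearly $b_j\to0$ and $W_j\to0$. By \eqref{Bstar}, $\eta_j$ is the trace of a weakly null sequence of $H^1(\Omega)$, so $\eta_j\to0$ in $L^2_{\rm loc}$. Applying \eqref{Bstar} to $\A^{-1}U_j$, we also find $w_j=\nabla\phi_j$ with $\phi_j\rightharpoonup0$ in $H^1(\Omega)$. Take $f=\kappa^2\phi_j$ in \eqref{green}, with $\kappa\in C_c^\infty(\R^d)$. Rellich's theorem and the compactness of the trace give $\int\kappa^2|w_j|^2\to0$. The same argument applies to $\A U_j$, and the claim follows.

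\smallskip\noindent{\bf Step 4.} \emph{Completeness.} The orthogonal complement of the range of $\mathcal W_+$ in $\mathbb X_{\rm c}$ is invariant under $e^{t\A}$. If it is not trivial, it contains some $U\neq0$ such that $U=\theta(i\A)U$, with $\theta$ as above. By Wiener's theorem on continuous spectral measures, $U_j=e^{t_j\A}U\rightharpoonup0$ for some sequence $t_j\to+\infty$.

By Step 3, $|e^{s\A}U_j|_R\to0$ boundedly for each $s$. Duhamel's formula and \eqref{comm} give $\|e^{s\A_0}JU_j-e^{s\A}U_j\|\to0$. Integrating against the Fourier transform of $\theta$, we get $\|\theta_0\Phi_j-U_j\|\to0$, where $\Phi_j\rightharpoonup0$ is the projection of $JU_j$ on $\mathbb X_1$. By \eqref{enss},
\begin{align*}
\|U\|^2&=\langle U_j,\mathcal W_+\theta_0\mathsf P_+\Phi_j\rangle+\langle U_j,\mathcal W_-\theta_0\mathsf P_-\Phi_j\rangle+o(1)\\
&=\langle\mathsf P_-e^{t_j\A_0}\theta_0\mathcal W_-^*U,\Phi_j\rangle+o(1).
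\end{align*}
The right-hand side tends to zero, a contradiction.
\end{proof}

\subsection{Long time validity of the linear model}

\begin{thm}\label{main2}
Let $D=\{z>-h\}$ and $U^\ini\in\mathbb X_{\rm c}$, and assume \eqref{prep}. Let $T_\ve\to\infty$ satisfy
\[
\ve\log T_\ve\to0\quad\text{if }d=3,\qquad\ve^2T_\ve\to0\quad\text{if }d=2.
\]
Then
\[
\esup_{[0,T_\ve]}H=o(\ve^2)\qquad\text{and}\qquad\lim_{T\to\infty}\limsup_{\ve\to0}\ \esup_{[T,T_\ve]}\frac{|a_q|+|V|}{\ve}=0.
\]
\end{thm}

\begin{remark}
{\bf i.} The range of $\mathcal W_-$ lies in $\mathbb X_{\rm c}$. The theorem thus applies, for every hull, to any wave of finite energy that comes from infinity and meets the body at rest.\\
{\bf ii.} By \eqref{Bstar}, $B^*$ is injective in the open sea, so the data of the decay test are orthogonal to the steady states. They belong to $\mathbb X_{\rm c}$ if the body has no trapped mode.\\
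{\bf iii.} The horizontal position and the heading are not controlled on $[0,T_\ve]$, since no restoring force acts on them.
\end{remark}

\begin{proof}
{\bf Step 1.} \emph{An outgoing test field.} Fix $\delta>0$. By Proposition \ref{scat} and density, there is $g\in C_c^\infty(\R^{d-1}\setminus\{0\})$ such that the free wave $U_0$ with potential
\[
\phi(t,y)={\rm Re}\int e^{i(k\cdot x-\lambda(k)t)}\cosh(|k|(z+h))g(k)\,{\rm d}k
\]
and elevation $-\partial_t\phi|_{z=0}$ satisfies $\|U(t)-U_0(t)\|\le\delta$ for large $t$. Note that $\phi$ is harmonic in all of $\R^d$. Until the last step, constants may depend on $g$.

The compact set $\nabla\lambda({\rm supp}\,g)$ does not contain $0$. Let $\kappa_1\in C_c^\infty(\R^{d-1}\setminus\{0\})$ equal $1$ near it, and let $\kappa_2\in C_c^\infty(\R)$ equal $1$ on $[-h,1]$. As a function of $|k|>0$, $\lambda$ has positive first and negative second derivative, so its Hessian is nondegenerate. By stationary phase, every derivative of $\phi$ is $O(t^{-(d-1)/2})$ for $z\in{\rm supp}\,\kappa_2$. Where moreover $\kappa_1(x/t)\ne1$, it decays faster than any power of $t+|x|$. We call such terms negligible. Set
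\[
\kappa=\kappa_1(x/t)\kappa_2(z),\quad\psi=\kappa\int_{-h}^z\nabla_x\phi\,{\rm d}z',\quad w=(\partial_z\psi,-\dv_x\psi),\quad P=-\kappa\,\partial_t\phi.
\]
The field $w$ is divergence free and tangent to the bottom. It equals $\nabla\phi$ up to negligible terms for $-h\le z\le1$, and it vanishes for $|x|\le ct$, for some $c>0$. By \eqref{apriori} the body lies in $|x|\le R+C\ve t$. Hence $(w,0)$ is a virtual velocity along the trajectory for $t\ge T$, if $T$ is large and $\ve$ is small.

\smallskip\noindent{\bf Step 2.} \emph{An almost conserved quantity.} Let $\Lambda=\int\rho u\cdot w+\int\sigma P$. By \eqref{mom} and \eqref{mass},
\[
\dot\Lambda=\int\rho u\cdot(\partial_tw+\nabla P)+\int\sigma(\partial_tP-w_z)+\int\rho u\cdot(u\cdot\nabla w)+\mathcal R.
\]
The last two terms are $O(\ve^2t^{-(d-1)/2})$. The field $\partial_tw+\nabla P$ is negligible for $-h\le z\le1$ and is $O(t^{-(d-1)/2})$ for $z>1$, while
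\[
\int_{z>1}\rho|u|\le\Big(\int z\sigma\Big)^{1/2}\Big(\int\rho|u|^2\Big)^{1/2}\lesssim\ve^2 .
\]
The function $\partial_tP-w_z$ is negligible at $z=0$ and its $z$-derivative is $O(t^{-(d-1)/2})$, so we can use \eqref{trace}. Altogether,
\[
|\dot\Lambda|\lesssim\ve t^{-2}+\ve^2t^{-(d-1)/2}.
\]
The function $\sup_z|w|$ is bounded in $L^2\cap L^\infty(\R^{d-1})$, uniformly in time. By \eqref{apriori}, $\int_{z>0}\rho|w|^2\lesssim\ve$. Using \eqref{trace} again, we find
\[
|\ve^{-1}\Lambda-\langle U^\ve,U_0\rangle|\lesssim t^{-1}+\ve^{1/2}.
\]

\noindent{\bf Step 3.} \emph{Conclusion.} By assumption, $\ve\int_1^{T_\ve}t^{-(d-1)/2}{\rm d}t\to0$. By Step 2, the essential oscillation of $\langle U^\ve,U\rangle$ on $[T,T_\ve]$ is at most $C\delta+C_gT^{-1}+o(1)$, where $C$ does not depend on $\delta$. We choose $T$ with $C_gT^{-1}\le\delta$ and use \eqref{pair} on $[0,T+1]$. As $\delta$ is arbitrary, $\langle U^\ve,U\rangle\to\|U^\ini\|^2$ uniformly on $[0,T_\ve]$, and \eqref{reduc} gives the first assertion. The second follows because $a(t)$ and $V_1(t)$ tend to zero by Proposition \ref{scat}.
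\end{proof}

\section{The case of smooth boundaries: second order theory}\label{sec:second}
We return to a general bottom and add the following hypothesis.

\begin{assumption}\label{smooth}
The boundary $\partial F$ is $C^\infty$ and meets $\{z=0\}$ transversally.
\end{assumption}

We denote by $\omega\in(0,\pi)$ the contact angle, which may vary along $\gamma$, and by $r$ the distance to $\gamma$. We first describe the linear solutions that are smooth in time. We then state the expansion and prove it by pairing the nonlinear solution with them.

\subsection{Regular solutions of the linear model}
Let $\mathcal F\in C^\infty(\R;\rr')$ be a force applied to the body. Define $\mathbf F(t)\in\mathbb X$ by $\langle\mathbf F,(\eta,b,w,W)\rangle=\mathcal F(W)$. We call $\Phi=(\eta,b,w,W)\in C^\infty(\R;D(\A))$ a \emph{regular solution} if $\partial_t\Phi=\A\Phi+\mathbf F$ and $w$ is a gradient. By Lemma \ref{core}, there is then $P\in C^\infty(\R;H^1(\Omega))$ such that
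\begin{equation}\label{forced}
\begin{cases}
\partial_tw+\nabla P=0\ \text{ in }\Omega,\qquad P=\eta\ \text{ and }\ \partial_tP=w_z\ \text{ on }\GD,\qquad\dot b=W_z,\\
\M(\dot W,Z)+\CC(b,Z_z)=\int_{\Gw}P\,Z\cdot\n+\mathcal F(Z)\quad\text{for all }Z\in\rr.
\end{cases}
\end{equation}
We use two kinds of regular solutions.
\begin{itemize}
\item[-] The solution $U$ is regular, with $\mathcal F=0$, if $U^\ini\in\bigcap_kD(\A^k)$ and $v^\ini$ is a gradient. Such data are dense among potential flows.
\item[-] For $\mathcal F\in C_c^\infty((-\infty,T);\rr')$, the \emph{auxiliary solution} $\Phi(t)=-\int_t^\infty e^{(t-s)\A}\mathbf F(s)\,{\rm d}s$ is regular and vanishes near $t=T$.
\end{itemize}

Fix $T>0$. For $0<\alpha<1/2$, let $\mathcal A$ be the class of functions $f=f^{\rm s}+f^{\rm e}$ on $[0,T]\times\R^d$ of the following kind. The part $f^{\rm s}\in C^\infty([0,T];H^\infty(\R^d))$ is supported in a horizontal strip. The part $f^{\rm e}$ has compact support, and each $\partial_t^kf^{\rm e}$ is continuous, locally Lipschitz off $\gamma$, and satisfies $|\nabla\partial_t^kf^{\rm e}|\lesssim r^{\alpha-1}$.

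Such functions are bounded in $H^1\cap C^{0,\alpha}(\R^d)$, and $\sup_{t,z}|f|\in L^2(\R^{d-1})$. Moreover, for $|y-y'|\lesssim\ve$,
\begin{equation}\label{mu}
|f(t,y)-f(t,y')|\lesssim\ve\mu_\ve(x),\qquad\mu_\ve(x)=({\rm dist}(x,\gamma)+\ve)^{\alpha-1}1_{\{|x|\le R\}}+\mu(x),
\end{equation}
for some $R$ and some $\mu\in L^2\cap L^\infty(\R^{d-1})$. Note that $\|\mu_\ve\|_{L^2}\lesssim\ve^{\alpha-1/2}$. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{ext}
There is $\alpha\in(0,1/2)$ such that the following holds for every regular solution.\\
{\bf i.} The functions $w$ and $P$ have extensions with $w,P,\nabla P\in\mathcal A$, all of class $C^1$ in $F$, and
\begin{equation}\label{constr}
\dv w=0\ \text{ in }F,\qquad w\cdot\n=W\cdot\n\ \text{ on }\partial S,\qquad w\cdot\n=0\ \text{ on }\partial D.
\end{equation}
{\bf ii.} For small $\delta>0$ there are smooth fields $w_\delta$ satisfying \eqref{constr}, equal to $w$ outside a fixed compact set, and such that
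\[
|w_\delta-w|\lesssim\delta(r+\delta)^{\alpha-1},\qquad|\nabla w_\delta|\lesssim\delta^{\alpha-1},\qquad w_\delta\to w\ \text{ in }H^1.
\]
These bounds are uniform on $[0,T]$ and also hold for the time derivatives.\\
{\bf iii.} Each $w_\delta$ is a limit in $C^\infty([0,T];H^\infty)$ of compactly supported fields satisfying \eqref{constr}.
\end{lemma}

\subsection{The second order expansion}
By \eqref{dPi} and transversality, $\partial_q\Pi[W]$ is a smooth function of $a_q$ near $0$. We denote by $\Pi_2(a)[W]$ the quadratic term of its Taylor expansion. Given regular solutions $U$ and $\Phi$, with pressures $p$ and $P$, we define
\begin{equation}\label{Q}
\begin{split}
\mathcal Q={}&\int_{\GD}\Big((v\cdot w)v_z-\frac12|v|^2w_z+\frac12\zeta^2\partial_z(\partial_tP-w_z)\Big)\\
&+\int_{\Gw}\Big((v\cdot w)V_1-\frac12|v|^2W+p\,[w,X_1]\Big)\cdot\n+\mathcal Q_{\rm b},
\end{split}
\end{equation}
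where
\begin{align*}
\mathcal Q_{\rm b}={}&\M(V_1,[W,V_1])-\Pi_2(a)[W]+\CC\big((V_1\cdot\nabla a)|_{z=0},b\big)\\
&-\int_{\Gw}(X_1\cdot\nabla P)\,V_1\cdot\n+\int_{\gamma\cap\partial S}\frac{aP\,V_1\cdot\n}{\sin\omega}.
\end{align*}
For $d=2$, the last integral is a sum over the contact points. All integrals converge, since $r^{\alpha-1}$ is locally integrable on $\partial\Omega$. The quantity $\mathcal Q$ is quadratic in $(U,X_1)$ and linear in $\Phi$.

\begin{thm}\label{main3}
Under Assumption \ref{smooth}, let $U$ be regular and $T>0$. Consider dissipative solutions with $q^\ini=\exp(\ve X_1^\ini+o(\ve))$ and $H^\ini\lesssim\ve^3$.\\
{\bf i.} One has $\esup_{[0,T]}H\lesssim\ve^3$.\\
{\bf ii.} Let $\mathcal F\in C_c^\infty((-\infty,T);\rr')$, and let $\Phi$ be the auxiliary solution, extended by Lemma \ref{ext}. Then
\begin{equation}\label{second}
\int_0^T\mathcal F(V)\,{\rm d}t=-\Lambda^\ini-\ve^2\int_0^T\mathcal Q\,{\rm d}t+o(\ve^2),
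\end{equation}
where the contribution of the initial data is
\[
\Lambda^\ini=\int\rho^\ini u^\ini\cdot w(0)+\int\sigma^\ini P(0)+\M(V^\ini,W(0))+\CC(a_{q^\ini},b(0)).
\]
\end{thm}

\begin{remark}
{\bf i.} The linear solution satisfies $\int_0^T\mathcal F(V_1)=-\langle U^\ini,\Phi(0)\rangle$. Since $\mathcal F$ is an arbitrary test function, \eqref{second} determines $\ve^{-2}(V-\ve V_1)$ up to a term that tends to zero as a distribution. In particular, all dissipative solutions with the same data agree to this order.\\
{\bf ii.} To recognize $\mathcal Q$, take $X_1=0$ and a steady $w$ with $P=0$ and $w_z=0$ on $\GD$. An integration by parts on $\GD$ gives
\[
\mathcal Q=\frac{\rm d}{{\rm d}t}\int_{\GD}\zeta\,v\cdot w+\frac12\int_{\gamma\cap\partial S}\frac{\zeta^2\,W\cdot\n}{\sin\omega}-\frac12\int_{\Gw}|v|^2\,W\cdot\n.
\]
The last two terms form Pinkster's expression \cite{Pinkster} for the drift force on a fixed body, with the correction for flare.\\
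{\bf iii.} Unlike Theorems \ref{main1} and \ref{main2}, this theorem does not in general cover the decay test, because of the singularities described in \cite{LP}.
\end{remark}

\subsection{Pairing with a regular solution}
We work on $[0,T]$ under the hypotheses of Theorem \ref{main3}, so that \eqref{apriori} holds. From now on $v$ and $p$ are extended by Lemma \ref{ext}, and $\zeta=p|_{z=0}$. We define $\bar\rho$, $\bar\sigma$ and $H$ with these extensions instead of the extensions by zero, and we set $L=1+2\sup|\zeta|$.

This change is harmless, because each version of $H$ is bounded by a multiple of the other plus $O(\ve^3)$. Indeed, $\int_{\R^d\setminus\Omega}\rho|v|^2\lesssim\ve$ by \eqref{apriori}. The second integrands in \eqref{H} differ only for $x\notin\GD$. There they are comparable for $|z|>L\ve$, and the set $F_q\cap\{x\notin\GD,\ |z|\le L\ve\}$ has volume $O(\ve^2)$ by transversality.

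Let $\Phi$ be a regular solution. To make it a test field, we must adapt it to the position of the body. Let $\Theta$ be the flow at time one of $(\log q)^\sharp$. It preserves volume, equals $q$ near $S$, and is the identity outside a fixed compact subset of $D$. Both $\Theta-{\rm id}$ and $\dot\Theta$ are $O(\ve)$ in every $C^k$. We set
\[
\delta=\ve^{1+\alpha},\qquad w^q=\Theta_*w_\delta .
\]
The pair $(w^q,W)$ satisfies \eqref{virt}. By Lemma \ref{ext}.iii and \eqref{apriori}, it may be used in \eqref{mom}. Similarly, $P$ may be used in \eqref{mass}. We have $\dot w^q=\Theta_*\partial_tw_\delta+[w^q,\dot\Theta\circ\Theta^{-1}]$. Lemma \ref{ext} and \eqref{mu} then give
\begin{equation}\label{wq}
\begin{gathered}
N\lesssim\delta^{\alpha-1}=\ve^{\alpha^2-1},\qquad w^q\to w\ \text{ in }H^1,\qquad|w^q-w|\lesssim\ve\mu_\ve\lesssim\ve^\alpha,\\
\|w^q-w\|_{L^2}+\|\dot w^q-\partial_tw\|_{L^2}\lesssim\ve.
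\end{gathered}
\end{equation}
By Theorem \ref{main1}, $\ve^{-1}\log q\to X_1$, $\ve^{-1}V\to V_1$, and $\ve^{-1}\rho u\to v1_\Omega$ in $L^2$. Let $\xi=X_1^\sharp$. Since $\delta=o(\ve)$, we obtain
\begin{equation}\label{wqlim}
\ve^{-1}(w^q-w)\to[w,\xi],\qquad\ve^{-1}(\dot w^q-\partial_tw)\to\partial_t[w,\xi]\qquad\text{in }L^2,
\end{equation}
and the first limit is also locally uniform in $F$. Finally we define
\[
\Lambda_\Phi=\int\rho u\cdot w^q+\int\sigma P+\M(V,W)+\CC(a_q,b).
\]

\begin{prop}\label{key}
Almost everywhere on $[0,T]$,
\begin{equation}\label{key1}
|\dot\Lambda_\Phi-\mathcal F(V)|\lesssim\ve^2+\ve^{-1}H.
\end{equation}
If $H\lesssim\ve^3$, then $\ve^{-2}(\dot\Lambda_\Phi-\mathcal F(V))$ converges almost everywhere to
\[
\mathcal G=\int_\Omega v\cdot\big(\partial_t[w,\xi]+v\cdot\nabla w\big)+\int_{\GD}\Big(\frac12\zeta^2\partial_z(\partial_tP-w_z)-\zeta[w,\xi]_z\Big)+\mathcal Q_{\rm b}.
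\]
\end{prop}

\begin{proof}
Let $\Gw_q=\{y\in\partial S:q(y)_z<0\}$. By Reynolds' formula, \eqref{mass} becomes
\[
\frac{\rm d}{{\rm d}t}\int\sigma P=\int\sigma\partial_tP+\int\rho u\cdot\nabla P-\int_{\Gw_q}(P\circ q)\,V\cdot\n.
\]
We add \eqref{mom} and use \eqref{forced} with $Z=V$. This gives $\dot\Lambda_\Phi=\mathcal F(V)+I_1+I_2+I_3+I_4+\mathcal R$, with
\begin{gather*}
I_1=\int\rho u\cdot(\dot w^q+\nabla P),\qquad I_2=\int\rho u\cdot(u\cdot\nabla w^q),\qquad I_3=\int\sigma(\partial_tP-w^q_z),\\
\begin{split}
I_4={}&\M(V,[W,V])+\CC(a_q,W_z)-\partial_q\Pi[W]+\CC(\dot a_q-V_z,b)\\
&+\int_{\Gw}P\,V\cdot\n-\int_{\Gw_q}(P\circ q)\,V\cdot\n.
\end{split}
\end{gather*}
Write $H=\ve^3\nu^2$. We call a term an \emph{error} if it is $o(\ve^2)+O(\ve^{2+\alpha^2}(\nu+\nu^2))$. By \eqref{wq} and $\mathcal D\le H$, the remainder $\mathcal R$ is an error. It suffices to show that each $I_k$ is, up to errors, $\ve^2$ times a bounded quantity that converges to the corresponding part of $\mathcal G$.

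\smallskip\noindent{\bf Step 1.} \emph{The term $I_1$.} The field $e=\partial_tw+\nabla P$ belongs to $\mathcal A$ and vanishes in $\Omega$. By transversality, the set $F_q\cap\{z\le L\ve\}$ lies within distance $O(\ve)$ of $\Omega$. By Poincar\'e's inequality, the $L^2$ norm of $e$ on this set is at most $C\ve$ times that of $\nabla e$ on a layer of width $O(\ve)$ along $\partial\Omega$. It is therefore $o(\ve)$.

A point of $F_q$ with $|z|>L\ve$ is within distance $O(|z|)$ of $\GD$. For $z>L\ve$ we thus have $|e|^2\lesssim z^{2\alpha}\lesssim\ve^{2\alpha-1}|z-\ve\zeta|$, and $\bar\rho=0$. It follows that
\[
\Big|\int\rho u\cdot e\Big|\lesssim\ve\big(o(\ve)+\ve^{\alpha-1/2}H^{1/2}\big)=o(\ve^2)+\ve^{2+\alpha}\nu.
\]
This is an error. The remaining part is $\int\rho u\cdot(\dot w^q-\partial_tw)$. By \eqref{wq} and \eqref{wqlim}, its quotient by $\ve^2$ is bounded and tends to $\int_\Omega v\cdot\partial_t[w,\xi]$.

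\smallskip\noindent{\bf Step 2.} \emph{The term $I_2$.} Writing $u=\ve v+(u-\ve v)$, we find
\[
\Big|I_2-\ve^2\int\rho v\cdot(v\cdot\nabla w^q)\Big|\lesssim\ve\|v\|_{L^\infty}\|\nabla w^q\|_{L^2}H^{1/2}+NH\lesssim\ve^{5/2}\nu+\ve^{2+\alpha^2}\nu^2.
\]
The integral is bounded and tends to $\int_\Omega v\cdot(v\cdot\nabla w)$, since $\rho\,v\otimes v\to1_\Omega\,v\otimes v$ and $\nabla w^q\to\nabla w$ in $L^2$.

\smallskip\noindent{\bf Step 3.} \emph{The term $I_3$.} Let $g=\partial_tP-w_z$ and $g^q=\partial_tP-w^q_z$. The function $g$ belongs to $\mathcal A$ and vanishes on $\GD$, and each point of $F_q$ is within distance $O(|z|+\ve)$ of $\GD$. By \eqref{mu} and \eqref{wq}, we have on $F_q$
\[
|g^q|\lesssim\ve\mu_\ve(x)\ \text{ if }|z|\le L\ve,\qquad|g^q|\lesssim|z|^\alpha\lesssim\ve^{\alpha-1}|z-\ve\zeta|\ \text{ if }|z|>L\ve.
\]
By \eqref{bath}, $\int|\rho-\bar\rho|\,{\rm d}z$ has norm at most $2H^{1/2}$ in $L^2(\R^{d-1})$. Hence
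\[
\int|\rho-\bar\rho||g^q|\lesssim\ve^{1/2+\alpha}H^{1/2}+\ve^{\alpha-1}H=\ve^{2+\alpha}(\nu+\nu^2),
\]
which is an error. There remains $\int\bar\sigma g^q$. The function $\ve^{-2}\int\bar\sigma g^q\,{\rm d}z$ is dominated by $C|\zeta|\mu_0$, where $\mu_0$ is given by \eqref{mu} with $\ve=0$; this is integrable in $x$. For $x\notin\overline{\GD}$, the function vanishes for small $\ve$. For $x\in\GD$ and $|z|\le L\ve$, \eqref{wqlim} gives
\[
g^q(x,z)=z\,\partial_zg(x,0)-\ve[w,\xi]_z(x,0)+o(\ve).
\]
We integrate from $0$ to $\ve\zeta$. By dominated convergence, we obtain the integral over $\GD$ in $\mathcal G$.

\smallskip\noindent{\bf Step 4.} \emph{The term $I_4$.} We have $\dot a_q=(O_qV)_z|_{z=0}=V_z+(V\cdot\nabla a_q)|_{z=0}+O(\ve^3)$. Since $P$ is $C^1$, we have $P\circ q=P+\ve X_1\cdot\nabla P+o(\ve)$. Finally, $\Gw_q$ is obtained from $\Gw$ by removing along the waterline a band of signed width $\ve a/\sin\omega+o(\ve)$. Therefore $I_4=\ve^2\mathcal Q_{\rm b}+o(\ve^2)$.
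\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Identity \eqref{Hid} is algebraic, and remains true with the present extensions of $v$ and $\zeta$. By \eqref{apriori} and transversality,
\[
\int\rho|v|^2=\int_\Omega|v|^2+O(\ve),\qquad\int\bar\sigma(\ve\zeta-z)=\frac{\ve^2}2\int_{\GD}\zeta^2+O(\ve^3),
\]
and $\Pi(q)=\frac12\CC(a_q)+O(\ve^3)$. By \eqref{trace} and \eqref{wq}, $\ve\langle U^\ve,U\rangle=\Lambda_U+O(\ve^2)$. Hence, at $t=0$ and almost everywhere,
\[
H=E^\ini+\tfrac12\ve^2\|U^\ini\|^2-\ve\Lambda_U+O(\ve^3).
\]
Applying \eqref{key1} with $\Phi=U$ and $\mathcal F=0$, we get $H(t)\lesssim\ve^3+\int_0^tH$. Gronwall's lemma proves the first point.

Now let $\Phi$ be the auxiliary solution. Then $\Lambda_\Phi(T)=0$. By Proposition \ref{key} and dominated convergence,
\[
\int_0^T\mathcal F(V)=-\Lambda_\Phi(0)-\ve^2\int_0^T\mathcal G+o(\ve^2).
\]
Set $m(t)=\int_\Omega v\cdot[w,\xi]$. Then $m(T)=0$, and $\Lambda_\Phi(0)=\Lambda^\ini+\ve^2m(0)+o(\ve^2)$ by \eqref{wqlim}. It remains to check that $\mathcal G=\dot m+\mathcal Q$. The field $[w,\xi]$ is divergence free and vanishes near $\Gamma^{\rm b}$, and $\partial_tv=-\nabla p$. Therefore
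\[
\int_\Omega v\cdot\partial_t[w,\xi]=\dot m+\int_{\GD}\zeta[w,\xi]_z+\int_{\Gw}p\,[w,X_1]\cdot\n.
\]
Since $v$ and $w$ are divergence free and $v\cdot\nabla v=\frac12\nabla|v|^2$,
\[
\int_\Omega v\cdot(v\cdot\nabla w)=\int_{\partial\Omega}\Big((v\cdot w)\,v-\frac12|v|^2w\Big)\cdot\n.
\]
Both identities are justified by removing a tube of radius $r$ around $\gamma$, whose boundary contributes $O(r^\alpha)$. Inserting the boundary conditions, we obtain \eqref{Q}.\qed

\appendix
\section{Proof of Proposition \ref{exist}}\label{appA}

\noindent{\bf Step 1.} \emph{A Galerkin scheme.} Choose a sequence $(w_k,W_k)$ of time independent virtual velocities as follows. For each set in a compact exhaustion of $Q\times\R^d$, the sequence contains a $C^1$-dense subset of the virtual velocities supported in that set. For $j\ge1$, we look for
\[
u=\sum_{k\le j}c_k(t)w_k(q,\cdot),\qquad V=\sum_{k\le j}c_k(t)W_k(q).
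\]
Let $Y$ be the flow of $u$, and let $\rho$ be the image of $\rho^\ini$ by $Y$. We impose $\dot q=O_qV$ and, for $k\le j$,
\begin{equation}\label{gal}
\int\rho^\ini(\ddot Y+\mathbf e_z)\cdot w_k(q,Y)+\int(\ddot q+\mathbf e_z)\cdot O_qW_k(q)\,{\rm d}\mathfrak m+\frac{\dot c_k}j=0.
\end{equation}
The matrix multiplying $\dot c$ is a Gram matrix plus $j^{-1}{\rm Id}$. We thus have a locally Lipschitz differential equation for $(Y,q,c)\in C(\mathcal B;\R^d)\times Q\times\R^j$, where $\mathcal B$ is a closed ball containing the spatial supports of $w_1,\dots,w_j$. We start from $Y={\rm id}$ and $q=q^\ini$, and we determine $c(0)$ by
\[
\int\rho^\ini(u-u^\ini)\cdot w_k+\M(V-V^\ini,W_k)+c_k/j=0\qquad(k\le j).
\]
By \eqref{virt}, $1_{F_q}$ solves the same continuity equation as $\rho$, with a smooth velocity. Hence $0\le\rho\le1_{F_q}$. Multiplying \eqref{gal} by $c_k$ and summing shows that $E+|c|^2/2j$ is constant. It is at most $E^\ini$ by the choice of $c(0)$ and the Cauchy--Schwarz inequality. Moreover $q$ stays in a compact subset of $Q$, because the $W_k$ have compact support. The solution is therefore global. It satisfies \eqref{mom} for $(w_k,W_k)$ with $\mathcal R=-\dot c_k/j$, where $c_k/j=O(j^{-1/2})$.

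\smallskip\noindent{\bf Step 2.} \emph{Compactness.} We now display the index $j$. Let $e_j(u,V)=\frac12\int\rho_j|u|^2+\frac12\M(V)$. Along a subsequence, $q_j\to q$ locally uniformly and, by the continuity equation, $\rho_j(t)\rightharpoonup\rho(t)$ for every $t$. The quantities $\rho_ju_j$, $V_j$ and $e_j(u_j,V_j)$ converge weak-$*$ to limits $\rho u$, $V$ and $\bar e$. Here, by convexity, $e(u,V)\le\bar e$, where $e$ is defined with $\rho$. The potential energy is lower semicontinuous, so $\bar e+\int z\sigma+\Pi(q)\le E^\ini$. This proves points i and ii of Definition \ref{defsol}, as well as $\bar e-e(u,V)\le\mathcal D$.

\smallskip\noindent{\bf Step 3.} \emph{The momentum equation.} Let $(w,W)$ be a finite combination of the $(w_k,W_k)$ with smooth time dependent coefficients. In the weak form in time of \eqref{mom}, initial term included, all terms converge except
\[
\beta_j(u_j,V_j)=\int\rho_ju_j\cdot(u_j\cdot\nabla w+\partial_qw[V_j])+\M(V_j,\partial_qW[V_j]+[W,V_j]).
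\]
Let $\bar\beta$ be its weak-$*$ limit along a subsequence, and let $\beta$ be the quadratic form defined with $(\rho,q)$. We have $|\beta_j|\le KN_je_j$, with $K$ depending only on $\M$, and $N_j\to N$ locally uniformly.

Let $\tilde u(t,y)$ be continuous with compact support. In the difference $\beta_j(u_j,V_j)-\beta_j(u_j-\tilde u,V_j-V)$, the only product of weakly convergent factors is $\int\rho_j\tilde u\cdot\partial_qw[V_j]$. It passes to the limit because $\rho_j(t)\rightharpoonup\rho(t)$ for every $t$. The difference thus tends weakly to $\beta(u,V)-\beta(u-\tilde u,0)$, and similarly for $e_j$. It follows that
\[
|\bar\beta-\beta(u,V)+\beta(u-\tilde u,0)|\le KN\big(\bar e-e(u,V)+e(u-\tilde u,0)\big).
\]
Letting $\tilde u\to u$ in $L^2(\rho\,{\rm d}y\,{\rm d}t)$ on bounded time intervals, we get \eqref{mom} with $|\mathcal R|\le KN\mathcal D$. This property is stable under $C^1$ limits with fixed compact support. It therefore extends to all virtual velocities.\qed

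\section{Proof of Lemma \ref{ext}}\label{appB}
All operations below are linear and independent of time, and the estimates hold for all time derivatives.

\subsection{Regularity in the fluid domain}
Write $w=\nabla\phi$. By \eqref{forced}, each of the functions $\phi$ and $\partial_t^kP$ is harmonic in $\Omega$. Its Neumann data are smooth on $\Gw\cup\Gamma^{\rm b}$, and on $\GD$ they equal, up to sign, a time derivative of $P$. All these derivatives are in $H^1(\Omega)$. By elliptic regularity and induction, $w$ and $P$ are $H^\infty$ in $\Omega$ outside any neighborhood of $\gamma$.

Near $\gamma$, the Neumann data are in $L^4$ by the trace theorem. In a Lipschitz domain, a harmonic function in $H^1$ with Neumann data in $L^s$, $s>d-1$, is H\"older continuous up to the boundary \cite{Nittka}. All the above functions, and hence their Neumann data on each face, are therefore $C^{0,\beta}$ for some $\beta\in(0,1)$.

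Let $f$ be one of these functions, and let $y_0\in\gamma$. We use Campanato's method \cite{Giaquinta}. Straighten $\Omega$ near $y_0$ onto a wedge of angle $\omega(y_0)$, by a map whose differential at $y_0$ is the identity. Let $\mathcal O_\tau$ be the part of the wedge within distance $\tau$ of $y_0$. The normals to the two faces are independent. After subtracting a linear function from $f$, we may thus assume that both Neumann data vanish at $y_0$.

Let $f_0$ be harmonic in $\mathcal O_\tau$, with zero Neumann data on the faces, and equal to $f$ on the sphere. The coefficients of the straightened equation differ from those of the Laplacian by $O(\tau)$. The energy estimate, followed by Caccioppoli's inequality and the $C^{0,\beta}$ bound, gives
\[
\|\nabla(f-f_0)\|_{L^2(\mathcal O_\tau)}\lesssim\tau\|\nabla f\|_{L^2(\mathcal O_\tau)}+\tau^{d/2+\beta}\lesssim\tau^{d/2+\beta}.
\]
By separation of variables, $f_0$ is a sum of homogeneous harmonic functions whose gradients are orthogonal on each $\mathcal O_{\tau'}$. Their degrees are $j\pi/\omega+k$, with integers $j,k\ge0$, and $k=0$ if $d=2$. Since $\omega<\pi$, those of degree at most one are the constants and, if $d=3$, the coordinate along the edge. The others have degree at least $1+\beta'$, where $\beta'=\min(1,\pi/\max\omega-1)>0$.

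Let $\mathcal E(\tau)$ be the distance in $L^2(\mathcal O_\tau)$ from $\nabla f$ to the constant vectors tangent to both faces. We have shown that
\[
\mathcal E(\tau/2)\le2^{-d/2-\beta'}\mathcal E(\tau)+C\tau^{d/2+\beta}.
\]
Fix $0<\alpha<\min(\beta,\beta',1/2)$. Iteration gives $\mathcal E(\tau)\lesssim\tau^{d/2+\alpha}$, uniformly in $y_0$. Hence there is an affine function $\ell$, with the same Neumann data as $f$ at $y_0$, such that $\|f-\ell\|_{L^2(\mathcal O_\tau)}\lesssim\tau^{d/2+1+\alpha}$ for all small $\tau$.

For small $c$, a ball of radius $cr$ at distance $r$ from $\gamma$ meets at most one face. Rescaled Schauder estimates for $f-\ell$ on such balls show that $f$ is $C^{1,\alpha}$ up to $\gamma$. All the Neumann data are then $C^{1,\alpha}$ on each face. A second application of the Schauder estimates gives $|\nabla^2f|\lesssim r^{\alpha-1}$. In conclusion, $w$ and $\nabla P$ are $C^{0,\alpha}$ on $\overline\Omega$, with gradients $O(r^{\alpha-1})$ near $\gamma$.

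\subsection{Extension and regularization}
The field $w'=w-W^\sharp$ is divergence free in $\Omega$ and tangent to $\Gw\cup\Gamma^{\rm b}$. It suffices to extend and approximate it with these properties.

\smallskip\noindent{\bf Step 1.} \emph{Near the waterline.} We use coordinates $(s,\varrho,z)$, where $s$ is the nearest point of $\gamma$ (absent if $d=2$) and $\varrho$ is the signed distance to $\partial F$. Then $\Omega$ becomes $\{\varrho>0,\ z<0\}$. We transport vector fields by the Piola transformation, which preserves the conditions of zero divergence and of tangency.

Let $(\tau,\vartheta)$ be polar coordinates in the $(\varrho,z)$ plane, with $\vartheta=0$ on the wetted wall. Let $\theta(\tau)$ be a cut-off with small support, equal to $1$ near $0$. The field
\[
w^{\rm e}=\theta w'-\tau\theta'(\tau)\Big(\int_0^\vartheta w'\cdot\mathbf e_\tau\,{\rm d}\vartheta'\Big)\mathbf e_\vartheta
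\]
is divergence free and tangent to the wall. It is supported near $\gamma$ and equals $w'$ close to $\gamma$. With $(c_1,c_2,c_3)=(6,-8,3)$, we extend it to $z>0$ by
\[
w^{\rm e}(s,\varrho,z)=\sum_{j=1}^3c_j\,\big({-j}w^{\rm e}_s,\,-jw^{\rm e}_\varrho,\,w^{\rm e}_z\big)(s,\varrho,-jz).
\]
The extension is divergence free and tangent to $\partial F$. It is $C^1$ in $F$, because $\sum_jc_j(-j)^k=1$ for $k=0,1,2$. We then extend it to $\varrho<0$, taking $w^{\rm e}_\varrho$ odd and the other components even. The result is continuous, with gradient $O(r^{\alpha-1})$.

Let $w^{\rm e}_\delta$ be its convolution, in these coordinates, with an even radial mollifier of width $\delta$. This field is divergence free, and it is tangent to $\partial F$ by parity. The bounds of point ii follow from the bound on the gradient.

\smallskip\noindent{\bf Step 2.} \emph{Near infinity.} This step is needed only if $D$ is unbounded. Let $\chi(x)$ be smooth, equal to $1$ for large $|x|$, and supported where the bottom is flat, away from $S$ and $\gamma$. Extend $\chi w'_x$ to a horizontal field $k\in H^\infty(\R^d)$, supported in a strip and over ${\rm supp}\,\chi$. By modifying it for $z>0$, we arrange that $\int_{-h}^\infty k\,{\rm d}z=0$. For $z\ge-h$ we set
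\[
w^\infty=\Big(k,\ -\int_{-h}^z\dv_xk\,{\rm d}z'\Big).
\]
This field is divergence free and tangent to the bottom. It vanishes for large $z$, and equals $w'$ in $\Omega$ for large $|x|$. Truncating $k$ at large $|x|$ yields compactly supported approximations with the same properties of divergence and tangency.

\smallskip\noindent{\bf Step 3.} \emph{The remaining part.} The field $w'-w^{\rm e}-w^\infty$ is smooth on $\overline\Omega$, has bounded support, and vanishes near $\gamma$. Extend its horizontal part smoothly across $\GD$, recover the vertical part from the divergence condition, and cut off at a small height $z>0$. The resulting field is tangent to $\partial F$. Its divergence belongs to $C_c^\infty(\Omega^{\rm a})$, and has integral zero by the divergence theorem. As $\Omega^{\rm a}$ is connected, it is the divergence of a field in $C_c^\infty(\Omega^{\rm a})^d$, which we subtract. Call the result $w^0$.

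Let $w^{\rm s}$ be an $H^\infty$ extension of $W^\sharp+w^\infty+w^0$ from $F$ to $\R^d$, supported in a strip. Then $w=w^{\rm s}+w^{\rm e}$ and $w_\delta=w^{\rm s}+w^{\rm e}_\delta$ have all the required properties.

Finally, we extend $(1-\theta)P$ as an $H^\infty$ function supported in a strip. We extend $\theta P$ by the reflection $\sum_jc_j(\theta P)(s,\varrho,-jz)$, followed by the same reflection in $\varrho$. This gives $P,\nabla P\in\mathcal A$, both of class $C^1$ off $\gamma$.\qed

\end{document}
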